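\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\renewcommand{\refname}{\small REFERENCES}

\begin{document}

\begin{center}
\textbf{\large Circuit Preserving Edge Maps and Noncrossing Cuts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Chapter 1 gives a short proof of the following theorem of J.~H.~Sanders. Suppose that $f$ maps the edges of a 3-connected graph $G$ onto the edges of a graph $H$ without isolated vertices, and that the image of every circuit is a circuit. If $G$ is finite, or if $H$ is not a circuit, then $f$ is induced by a vertex isomorphism. The proof treats finite and infinite graphs together and uses nothing deeper than Menger's theorem. In particular it assumes neither Whitney's theorem nor the case in which $f$ is 1-1. We also obtain Sanders' factorization of $f$ for 2-connected $G$. Chapter 2 gives a short proof of his characterization of the graphs with no nontrivial circuit injection onto a binary matroid: they are the Hamiltonian graphs of even order and the almost Hamiltonian graphs of odd order.

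\begin{center}
\textbf{INTRODUCTION AND PRELIMINARY DEFINITIONS}
\end{center}

Whitney \cite{W1,W2} proved that a finite 3-connected graph is determined by its circuits, and Jung \cite{J} noted the extension to infinite graphs. J.~H.~Sanders and D.~Sanders \cite{SS} showed that an edge bijection need only preserve circuits in one direction; see Kelmans \cite{K} for related results. Sanders \cite{S} then removed the assumption that the map is 1-1.

The proof in \cite{S} is a reduction to the theorem of \cite{SS}, which in turn rests on two lemmas and five preliminary theorems. There the preimage of a star is shown to be a star or a matching, and the matching is excluded by finding a subdivided prism and analyzing its image. We replace all three steps by one observation, Lemma 1.2: in a 3-connected graph, two cuts which each meet every circuit at most twice cannot cross. The reduction itself, proved by case analysis in \cite{S} and for binary matroids in \cite{S2}, follows here from a single identity mod 2. Ideas retained from these papers are identified in the remarks after the proofs.

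Graphs have no loops or multiple edges, and may be infinite except in Chapter 2. Paths and circuits are finite and are identified with their edge sets. A \emph{circuit surjection} $f:G\to H$ is a map of $E(G)$ onto $E(H)$ which takes each circuit onto a circuit, $H$ having no isolated vertices. If $f$ is also 1-1 it is a \emph{circuit injection}. The sets $f^{-1}(e)$ are the \emph{fibers} of $f$. An isomorphism $\lambda$ \emph{induces} $f$ if $f(uv)=\lambda(u)\lambda(v)$ for all edges $uv$. A \emph{suspended chain} is a path of length at least 2 whose inner vertices have degree 2 in the graph. An \emph{ear} of a subgraph $L$ is a path with two distinct ends in $L$ and with no other vertex and no edge in $L$. The \emph{sum} $A\oplus B$ of two sets is their symmetric difference.

We use the following standard facts. They hold for infinite graphs as well (see \cite[Sects.~1.9, 3.3, 8.4]{D}).

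\begin{itemize}
\item[(M)] \emph{Menger's theorem}, for $k=2,3$. In a $k$-connected graph any two vertices are joined by $k$ internally disjoint paths. A vertex $r$ outside a set $U$ of at least $k$ vertices is joined to $U$ by a \emph{fan} of $k$ paths, which pairwise share only $r$ and meet $U$ only in their last vertices. In a 2-connected graph, if a subgraph $L$ has at least two vertices, then every edge outside $L$ lies on an ear of $L$. In particular any two edges lie on a circuit.
\item[(E)] A finite edge set with all degrees even is a disjoint union of circuits. No circuit properly contains another. Hence if the sum of two distinct circuits lies in a circuit $Z$, it equals $Z$. Also, the union of two distinct paths with the same ends contains a circuit.
\end{itemize}

\section{\normalsize CIRCUIT SURJECTIONS ONTO GRAPHS}

\begin{lemma}
If $G$ is 2-connected, $H$ is not a circuit, and $f:G\to H$ is a circuit surjection, then $f^{-1}(f(C))=C$ for every circuit $C$ of $G$.
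\end{lemma}

\begin{proof}
Put $Z=f(C)$ and $K=f^{-1}(Z)$. Every circuit in $K$ has image $Z$.

\medskip
FACT. If $R\not\subseteq K$ is an ear of a subgraph $L\subseteq K$, and $P,P'$ are distinct paths in $L$ joining the ends of $R$, then
\[
f(P\cup R)\oplus f(P'\cup R)=Z .
\]

Indeed, $P\cup P'$ contains a circuit, so the two circuits on the left have union $Z\cup f(R)$. This properly contains $Z$ and so is not a circuit. The two circuits are therefore distinct. They agree outside $Z$, so their sum is $Z$ by (E).

\medskip
Suppose now that $b\in K-C$, and let $Q$ be an ear of $C$ through $b$. Then $Q\subseteq K$, since otherwise the Fact would express $Z$ as the sum of two sets which both contain the element $f(b)$ of $Z$. Thus $L=C\cup Q$ lies in $K$. Since $H$ is not a circuit, some edge of $G$ is outside $K$. Let $R$ be an ear of $L$ through that edge.

The graph $L$ consists of three internally disjoint branches between two vertices $u,v$, and any two of its vertices are joined in $L$ by three distinct paths. (If they are on the same branch, go directly or around either of the other branches. If not, go through $u$ alone, through $v$ alone, or along the third branch.) Applying the Fact to three such paths between the ends of $R$, we get sets $Z_1,Z_2,Z_3$, any two of which have sum $Z$. But then
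\[
Z=Z_1\oplus Z_3=(Z_1\oplus Z_2)\oplus(Z_2\oplus Z_3)=Z\oplus Z=\emptyset,
\]
a contradiction.
\end{proof}

A \emph{coloring} of $G$ is any map $V(G)\to\{0,1\}$. It \emph{changes} on an edge whose ends have different colors. Call it \emph{tight} if it changes at most twice on every circuit. Given two colorings $\alpha,\beta$, the \emph{type} of a vertex $v$ is the pair $(\alpha(v),\beta(v))$.

\begin{lemma}
For two tight colorings $\alpha,\beta$ of a 3-connected graph, at most three types occur.
\end{lemma}

\begin{proof}
Suppose all four occur. Join a vertex $u$ of type $(0,0)$ to a vertex $v$ of type $(1,1)$ by three internally disjoint paths. Any two of them form a circuit, so each coloring changes exactly once on each path. Hence each path misses type $(0,1)$ or type $(1,0)$, and two of the paths miss the same type. Let $C$ be their union and let $r$ be a vertex of that type.

Take a fan of three paths from $r$ to $C$. None of its three ends on $C$ has the type of $r$, so two of them, $s$ and $t$, differ from $r$ in the same coloring $\gamma\in\{\alpha,\beta\}$. One of $u,v$, call it $w$, has $\gamma(w)=\gamma(r)$. The fan paths to $s$ and $t$, with the arc of $C$ from $s$ to $t$ through $w$, form a circuit which visits $r,s,w,t$ in that order. On this circuit $\gamma$ changes at least four times, a contradiction.
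\end{proof}

We can now prove the main theorem, which comprises Theorems 1.2 and 1.3 of \cite{S}.

\begin{theorem}
Suppose that $G$ is 3-connected, and that $G$ is finite or $H$ is not a circuit. Then every circuit surjection $f:G\to H$ is induced by a vertex isomorphism.
\end{theorem}

\begin{proof}
\emph{Step 1: $f$ is 1-1.} First, $H$ is not a circuit in either case. For suppose that it is, and that $G$ has $n$ vertices and $m\ge 3n/2$ edges. Some fiber has at most $m/3$ edges. The other edges number at least $2m/3\ge n$, so they contain a circuit. Its image is a proper subset of the circuit $H$, which is impossible.

Let $a,b$ be distinct edges of $G$. Of three internally disjoint paths between the ends of $a$, one uses neither $a$ nor $b$. So some circuit contains $a$ but not $b$, and $f(a)\ne f(b)$ by Lemma 1.1.

\medskip
\emph{Step 2: the preimage of a star is a star.} For $x\in V(H)$ let $D_x$ be the nonempty set of edges of $G$ whose images are incident with $x$. By Step 1, every circuit of $G$ has zero or two edges in $D_x$. Color the vertices along a spanning tree so that the color changes on a tree edge just when that edge is in $D_x$. Each other edge closes a circuit with the tree, so by parity it obeys the same rule. We obtain a tight coloring $\alpha_x$ which changes exactly on $D_x$.

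Suppose that each color class of $\alpha_x$ contains both ends of some edge, and take a circuit $C$ through these two edges. Then $C$ meets $D_x$, so $f(C-D_x)$ is the path obtained by deleting $x$ from the circuit $f(C)$. Every edge of $C-D_x$ lies within a color class, and both classes occur. Hence the path has consecutive edges $f(a),f(b)$ with $a$ in one class and $b$ in the other. Let $y$ be their common vertex. Then $\alpha_y$ changes on both $a$ and $b$, so the ends of $a$ and $b$ have all four types for $\alpha_x,\alpha_y$. This contradicts Lemma 1.2.

So one color class contains no edge. It is nonempty because $D_x$ is. It has only one vertex, because a circuit through two of its vertices would have four edges in $D_x$. Calling this vertex $\varphi(x)$, we have
\begin{equation}
f(e)\text{ is incident with }x\iff e\text{ is incident with }\varphi(x).
\end{equation}

\emph{Step 3: the isomorphism.} There are at least three edges at $\varphi(x)$, while distinct vertices of $H$ share at most one edge. So $\varphi$ is 1-1 by (1.1). It follows, again by (1.1), that $f^{-1}(xy)=\varphi(x)\varphi(y)$ for each edge $xy$ of $H$. Every edge of $G$, and hence every vertex, arises in this way. Thus $\varphi$ is an isomorphism and $\varphi^{-1}$ induces $f$.
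\end{proof}

\emph{Remark.} The edge count in Step 1 is from \cite{S}. Sums of image circuits are used in \cite[Lemma 1]{S2}, which corresponds to the inclusion $Q\subseteq K$ in our Lemma 1.1. From \cite{SS} we retain the observation that $D_x$ is a cut (Theorem 3 there), the choice of a vertex where the images of the two sides meet (made there for a prism, in Theorem 5), and the classical passage from stars to an isomorphism (Theorem 1).

\medskip
Although it was not needed above, the factorization \cite[Theorem 1.1]{S} also follows quickly from Lemma 1.1. We do without the 2-switchings and the method of Thomassen \cite{T} which are invoked in \cite{S}.

\begin{theorem}
Under the hypotheses of Lemma 1.1, $f=q\circ h\circ k$, where $k$ is an edge bijection preserving circuits in both directions, $h$ replaces suspended chains by single edges, and $q$ is a circuit injection.
\end{theorem}

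\begin{proof}
By Lemma 1.1 every circuit is a union of fibers. Every edge lies on a circuit, so the fibers are finite. Let $X$ consist of all but one edge of each fiber, and contract $X$ to obtain $G/X$. As in any contraction, the circuits of $G/X$ are the minimal nonempty sets of the form $C-X$ with $C$ a circuit of $G$. Here no such set properly contains another, since circuits are unions of fibers, and $|C-X|=|f(C)|\ge3$. So the circuits of $G/X$ are exactly the sets $C-X$, there are no loops or multiple edges, and $f$ restricts to a circuit injection $q:G/X\to H$.

Subdivide each edge of $G/X$ into a path with as many edges as its fiber. Let $h$ undo the subdivision, and let $k$ map each fiber bijectively onto its path. Then $f=q\circ h\circ k$, and the circuits of the subdivision are exactly the sets $h^{-1}(C-X)=k(C)$.
\end{proof}

\noindent\emph{Construction}

\medskip
Sanders \cite{S} showed that infinite graphs of arbitrarily large connectivity can be mapped onto a circuit, so the exception in Theorem 1.1 is necessary. Here is one graph which serves for every connectivity. Let $G_0$ be a triangle, mapped identically onto itself. Form $G_{i+1}$ by joining each pair of vertices of $G_i$ by a new path of length 3, and map the edges of each new path bijectively onto $G_0$. In $G=\bigcup G_i$ any two vertices are joined by infinitely many internally disjoint paths. A circuit other than $G_0$ first appears in some $G_{i+1}$, and then it contains the whole of a path added at that stage. So every circuit of $G$ has image $G_0$.

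\section{\normalsize CIRCUIT INJECTIONS ONTO BINARY MATROIDS}

\noindent\emph{Terminology and Notation}

\medskip
In this chapter $G=(V,E)$ is finite, of order $n\ge2$, and has no isolated vertices. It is \emph{almost Hamiltonian} if any $n-1$ of its vertices lie on a circuit.

The subsets of $E$ form a vector space over $GF(2)$ under $\oplus$. We use the standard description of a \emph{binary matroid} $B$ on $E$ by a subspace $W$: the circuits of $B$ are the minimal nonempty members of $W$, and they span $W$ \cite[Chap.~9]{O}. Up to the names of the elements, a \emph{circuit injection} of $G$ onto a binary matroid is given by such a $B$ whose circuits include those of $G$. It is \emph{nontrivial} if $B$ has some further circuit.

For $X\subseteq E$ let $\partial X$ be the set of vertices of odd degree in $X$. Then $|\partial X|$ is even, $\partial$ is linear, and by (E) the kernel of $\partial$ is spanned by the circuits of $G$.

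\medskip
\noindent\emph{Condition for the Absence of Nontrivial Circuit Injections}

\medskip
The equivalence of (a) and (c) below is \cite[Theorem 2.2]{S}.

\begin{theorem}
The following are equivalent.
\begin{itemize}
\item[(a)] $G$ has no nontrivial circuit injection onto a binary matroid.
\item[(b)] Every nonempty vertex set of even size lies on a circuit of $G$.
\item[(c)] Either $n$ is even and $G$ is Hamiltonian, or $n$ is odd and $G$ is almost Hamiltonian.
\end{itemize}
\end{theorem}

\begin{proof}
Statement (c) is (b) for the maximal sets of even size, so these two are equivalent.

Assume (b). Let $B$, with subspace $W$, give a circuit injection, so that $\ker\partial\subseteq W$. Let $X$ be a circuit of $B$. If $\partial X\neq\emptyset$, take a circuit $C$ of $G$ through $\partial X$. These vertices divide $C$ into an even number of arcs, and alternate arcs form a nonempty proper subset $J$ of $C$ with $\partial J=\partial X$. Then $J\oplus X\in\ker\partial$, so $J\in W$, contrary to the minimality of $C$ in $W$. Hence $\partial X=\emptyset$. So $X$ contains a circuit of $G$, and equals it by minimality. This proves (a).

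Assume that (b) fails. Then there is $J\subseteq E$ such that $\partial J$ is nonempty and lies on no circuit. Indeed, if $G$ is connected, pair off the vertices of a set violating (b), join each pair by a path, and let $J$ be the sum of these paths. Otherwise let $J$ consist of two edges in different components. Let $B$ be the binary matroid with subspace
\[
W=\{X\subseteq E:\ \partial X=\emptyset\text{ or }\partial X=\partial J\}.
\]
A nonempty proper subset $X$ of a circuit $C$ of $G$ has $\emptyset\ne\partial X\subseteq V(C)$, so $X\notin W$. Thus every circuit of $G$ is a circuit of $B$. These circuits do not span $W$, since $J\notin\ker\partial$. So $B$ has a further circuit, and (a) fails.
\end{proof}

\emph{Remark.} The matroid in the last paragraph is that of \cite[Lemma 2.1]{S}. Summing paths and taking alternate arcs are the usual constructions of $T$-joins. The first replaces the study of longest circuits in \cite[Lemma 2.2]{S}, and the second replaces the rank argument in \cite[Lemma 2.3]{S}.

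\end{document}
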